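\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{The nexus of a random grove}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A grove of order $n$ is a spanning forest of a triangular piece of the triangular lattice with prescribed boundary connections. Exactly one tree of the forest or of its dual joins all three sides, and its branch point is called the nexus. Petersen and Speyer asked how the nexus moves when uniformly random groves are grown by shuffling. We show that it is subdiffusive with exponent $1/3$: its displacement divided by $n^{1/3}$ is tight, and no limit law has an atom. We also describe its steps and prove an exact identity for its law at every order. The proof uses linear recurrences produced by the shuffle, together with an explicit matrix inverse which counts the paths passing around a face.
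\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Terminology}
\emph{Groves} were introduced by Carroll and Speyer \cite{CS04} to interpret the terms of the cube recurrence. Take a triangle of side $n$ in the triangular lattice. A grove of order $n$ is a spanning forest in which the boundary vertices are joined in pairs by three nested families of paths, one family around each corner. Between the three families runs a \emph{tripod}, which joins the midpoints of the three sides. It belongs to the forest when $n$ is even and to the dual forest when $n$ is odd. The point where its three legs meet is the \emph{nexus}.

There are $3^{\lfloor n^2/4\rfloor}$ groves of order $n$. A local rule called \emph{grove shuffling} turns a uniformly random grove of order $n$ into one of order $n+1$ \cite{PS05}. It is built from the star--triangle move in the way that domino shuffling is built from urban renewal.

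\subsection{Asymptotics of random groves}
Petersen and Speyer \cite{PS05} proved that a large random grove is frozen outside the inscribed circle. Baryshnikov and Pemantle \cite{BP11} obtained asymptotics for single edge probabilities, and George \cite{Geo21} found arctic curves for periodic weights. Kenyon and Wilson \cite{KW09} showed that groves with boundary connections of this type are counted by Pfaffians. For bipartite dimer models, explicit inverse Kasteleyn matrices are now known on many Aztec-like graphs \cite{BBG26}.

The asymptotic results above concern local statistics, whereas the nexus is defined by connections of macroscopic length. Petersen and Speyer name it in the closing section of \cite{PS05}, and ask about the walk that it performs under shuffling. For a uniform spanning tree, the law of the point where three branches meet was computed by Kenyon \cite{Ken00}. That computation does not cover groves, where the tripod is confined by about $3n/2$ other paths. We know of no published estimate for the position of the nexus, even one of size $o(n)$.

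\subsection{Purpose}
We determine the size of the fluctuations of the nexus. Let $Z_n\in\mathbb{C}$ be its position at order $n$, measured from the center, in units where edges have length $\sqrt3$ and one corner lies on the positive real axis. Our main result, Theorem~\ref{thm:main}, implies that
\[
\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \PP\Big(|Z_n|\notin\big[R^{-1}n^{1/3},\,R\,n^{1/3}\big]\Big)=0 .
\]
We also show that the nexus makes exactly one unit step every two shuffles, that each step is uniformly random either forwards or backwards in time, and that $\EE Z_n^3=-n/2$ for even $n$ (Theorem~\ref{thm:walk}).

\subsection{Linear relations for defects}
Our starting point is the method of Chhita and Young \cite{CY14} for the Aztec diamond. They follow a defect through the local move, which gives a \emph{linear} recurrence in the order of the diamond. They then use the sparse equations $KK^{-1}=K^{-1}K=I$ and boundary data to find the inverse Kasteleyn matrix everywhere.

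We use both kinds of relation. Following the nexus through the star--triangle move gives an exact linear identity for its law. Following a marked face gives a linear recurrence for the expected number of paths passing around it; this recurrence has a source term, but the source has a sign. Finally, solving a sparse system with three different boundary conditions gives a Hankel determinant which bounds that number of paths. The scale $n^{1/3}$ comes from the Airy asymptotics of this determinant.

\subsection{Details}
The determinant shows that, a few multiples of $n^{1/3}$ from the center, a face in the direction of a corner has almost certainly been passed by paths of that corner. It also shows that a face in the opposite sector has not. Such pointwise statements do not locate the nexus, because a tree could send a thin finger between the faces that we test. To exclude this we condition on all the paths. The nexus is then distributed as the Jacobian of a triple of harmonic measures, and the source term of the recurrence bounds their Dirichlet energy.

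Several ingredients are borrowed. The Grassmann expansion over forests is that of \cite{CJSSS04}, and the three boundary colors come from \cite{KW09}. Twisting along a dual path to detect how paths pass a face is the idea of \cite{KW15}. The discrete exponentials go back to \cite{Miw82,Mer01,Ken02}, and the determinant of harmonic measures to \cite{Ken00,Fom01}. The difference operator in Lemma~\ref{lem:wave} is the one found for creation rates in \cite{PS05}. Splitting a process into a forward and a backward martingale is a device of Lyons and Zheng \cite{LZ88}.

\subsection{Remarks about the limit law}
We do not prove that $n^{-1/3}Z_n$ converges in law, and we do not identify its limit points. Our tail bounds are logarithmic and are surely far from the truth. Only the uniform measure is treated.

\subsection{Overview of the Paper}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:walk} describes the steps of the nexus. In Section~\ref{sec:hankel} we count the paths around a face, and in Section~\ref{sec:scale} we prove the main theorem. The saddle point computation is in Appendix~\ref{app}.

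\section{Notation and Background Information}\label{sec:background}

A \emph{site} is a point $y\in\mathbb{Z}_{\ge0}^3$. Its \emph{level} is $|y|=y_1+y_2+y_3$, and it is even or odd according to its level. It is a \emph{boundary site} if one of its coordinates is zero. We write $\e_1,\e_2,\e_3$ for the standard basis and $\one=(1,1,1)$. When $i,j,k$ appear together as coordinate indices, they are $1,2,3$ in some order. With $\omega=e^{2\pi\ii/3}$, we draw the site $y$ at
\[
z(y)=y_1+\omega y_2+\omega^2y_3 .
\]

The graph $T_n$ has the sites of level $n$ as vertices, two being adjacent when they differ by some $\e_i-\e_j$. Its side $i$ is $\{y_i=0\}$ and its corner $i$ is $n\e_i$. A site $y$ of level $n-1$ is the center of the face with vertices $y+\e_i$. A non-boundary site $y$ of level $n+1$ is the center of the face with vertices $y-\e_i$. The dual graph $T_n^*$ is the hexagonal graph on the sites of levels $n\pm1$, whose edge $\{y,y+\e_j+\e_k\}$ crosses $\{y+\e_j,y+\e_k\}$. The boundary sites of level $n+1$ lie outside $T_n$, and we call them the \emph{terminals} of $T_n^*$.

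Let $\mathcal{S}$ be the tree with a center $0$ and three infinite \emph{arms} $\{(i,d):d\ge1\}$, $i=1,2,3$. A boundary site whose coordinates are $p\ge q\ge0$ and $0$ receives the \emph{label} $0\in\mathcal{S}$ if $p=q$, and the label $(i,p-q)$ if $p=y_i>q$.

\begin{defi}
A \emph{grove} of order $n$ is a spanning forest $F$ of $T_n$ such that every tree contains a boundary site, and two boundary sites lie in the same tree exactly when they have the same label.
\end{defi}

These are the simplified groves of \cite{CS04,PS05}. Let $F^*$ consist of the edges of $T_n^*$ that do not cross $F$. By planar duality, $F\mapsto F^*$ is a bijection onto the spanning forests of $T_n^*$ with the same two properties for the terminals. Each site $y$ of level $n-1$, $n$ or $n+1$ inherits the label $\lambda(y)$ of its tree. We use two consequences of planarity.
\begin{enumerate}
\item[(P1)] The labels $\lambda(y)$ and $\lambda(y+\e_i)$ are adjacent in $\mathcal{S}$.
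\item[(P2)] The two faces beside an edge of $F$ have the same label exactly when deleting the edge leaves a piece with no boundary site.
\end{enumerate}
The tree with label $0$ contains the three boundary sites $(m,m,0)$, $(m,0,m)$, $(0,m,m)$, where $m=\lceil n/2\rceil$. The \emph{tripod} is the smallest subtree containing them. The \emph{nexus} $N_n$ is the site common to the three paths between them.

We now recall the shuffle. For each site $y$ of level $n-1$, put
\begin{equation}\label{cube}
a_i=y+\e_i,\qquad b_i=y+\e_j+\e_k,\qquad y'=y+\one .
\end{equation}
Given a grove $F_n$, the edges of $F_{n+1}$ in the triangle $b_1b_2b_3$ are chosen as follows, independently for different $y$.
\begin{itemize}
\item If $F_n$ has no edge in $a_1a_2a_3$, take two of the three edges uniformly at random.
\item If $F_n$ has only the edge $a_ja_k$, take only $b_jb_k$.
\item If $F_n$ has two edges, take none.
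\end{itemize}
Starting from the unique grove $F_1$, each $F_n$ is uniformly distributed \cite[Theorem 1]{PS05}. The groves which can shuffle to a given $F_{n+1}$ differ only in their triangles with two edges, and all do so with the same probability. Hence, given $F_{n+1},F_{n+2},\dots$, the pairs of edges in these triangles are independent and uniform.

The shuffle preserves the labels on levels $n$ and $n+1$. So it defines one random labeling $\lambda$ of all sites. The \emph{depth} $d_i(y)$ is $d$ if $\lambda(y)=(i,d)$, and is $0$ if $\lambda(y)$ is not in arm $i$. Odd sites never have label $0$, and depths at even sites are even.

Finally, let $\alpha_i=\omega^{1-i}$, and for $y\in\mathbb{Z}^3$ define
\[
x_i(u)=\frac{\alpha_i+u}{\alpha_i-u},\qquad E_y(u)=x_1(u)^{y_1}x_2(u)^{y_2}x_3(u)^{y_3}.
\]
Clearing the denominator $1-u^3$, and then replacing $u$ by $-u$, gives
\begin{equation}\label{honey}
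x_1x_2+x_2x_3+x_3x_1=3=\frac1{x_1x_2}+\frac1{x_2x_3}+\frac1{x_3x_1}.
\end{equation}
The product of these identities is $\sum_{i\ne j}x_i/x_j=6$. Thus $y\mapsto E_y(u)$ is harmonic on the triangular lattice of each level. We write $\Delta f(v)=\sum_{v'\sim v}(f(v')-f(v))$ on any graph, and $C$ for constants which may change from line to line.

\section{The steps of the nexus}\label{sec:walk}

We begin with the simplest use of the local move. Call $\e_2+\e_3$, $\e_3+\e_1$ and $\e_1+\e_2$ the three \emph{steps}.

\begin{thm}\label{thm:walk}
The nexus moves as follows.
\begin{enumerate}
\item Let $n$ be odd. If $|N_n|=n+1$, then $N_{n+1}=N_n$. Otherwise $N_{n+1}-N_n$ is a uniformly random step given $F_1,\dots,F_n$.
\item Let $n$ be even. If $|N_{n+1}|=n$, then $N_{n+1}=N_n$. Otherwise $N_{n+1}-N_n$ is a uniformly random step given $F_{n+1},F_{n+2},\dots$.
\end{enumerate}
Consequently, for all $m,n\ge1$ and as an identity of rational functions of $u$,
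\begin{equation}\label{wald}
\EE|z(N_m)-z(N_n)|^2\le2|m-n|,\qquad \EE\,E_{N_n}(u)=1 .
\end{equation}
In particular $\EE\,z(N_n)^3=-n/2$ for even $n$.
\end{thm}

\begin{proof}
Let $n$ be odd, so that the tripod lies in $F_n^*$. We obtain $F_{n+1}$ from $F_n^*$ by deleting each site of level $n-1$ and joining its neighbors in $F_n^*$ by a path. A leg may be rerouted through one more site, but that site was attached to the same leg before, so the legs remain disjoint. The nexus therefore stays put unless it is deleted. If it is deleted, it has three neighbors $b_1,b_2,b_3$. The new nexus is then the middle vertex of the path which joins them, and this is uniform.

For even $n$, we obtain $F_n$ from $F_{n+1}^*$ in the same way by deleting the sites of level $n+2$. This proves (2).

Suppose that $\Phi(y)$ equals both the average of $\Phi(y+s)$ and the average of $\Phi(y-s)$ over the three steps $s$. Then the increments $\Phi(N_{n+1})-\Phi(N_n)$ are martingale differences for odd $n$, and reversed martingale differences for even $n$. For $\Phi=z$ they have modulus at most $1$, which gives the first statement in \eqref{wald}. By \eqref{honey} we may also take $\Phi(y)=E_y(u)$, and $N_1=(0,0,0)$ gives the second. Lastly,
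\begin{equation}\label{expand}
\log E_y(u)=2z(y)\,u+\tfrac23|y|\,u^3+O(|y|\,|u|^5),
\end{equation}
so the coefficient of $u^3$ in $E_y(u)$ is $\frac43z(y)^3+\frac23|y|$.
\end{proof}

Theorem~\ref{thm:walk} bounds the displacement by $n^{1/2}$. The main theorem will show that the two martingales cancel to leading order.

\section{Counting the paths around a face}\label{sec:hankel}

Fix an odd $n\ge3$ and a site $y$ of level $n-1$. Let $G$ be $T_n$ without its corners and without the edges along its sides, which no grove uses. Call the boundary vertices of $G$ \emph{nodes}. A \emph{paired forest} is a spanning forest of $G$ in which each tree has exactly two nodes. The path between them has \emph{type} $ij$ if they lie on sides $i$ and $j$. Give each such path a weight, according to whether it separates the face $y$ from side $1$:
\[
\begin{array}{l|cccc}
\text{type}&12\text{ or }13&23&22\text{ or }33&11\\ \hline
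\text{does not separate}&1&1&0&0\\
\text{separates}&1&1+c&c&0
\end{array}
\]
The weight of a paired forest is the product of the weights of its paths. Let $\mathcal{Z}_y(c)$ be the total weight of all paired forests, divided by the number of groves. There is only one non-crossing pairing of the nodes with no pair on a single side, so $\mathcal{Z}_y(0)=1$. A grove has weight $(1+c)^{d_1(y)/2}$.

Set
\[
\gamma_k=\frac1{2\pi\ii}\oint E_y\Big(\frac{1-\zeta}{1+\zeta}\Big)\zeta^{k-1}d\zeta,\qquad H_y=(\gamma_{p+q+1})_{p,q\ge0},
\]
where the contour is a small circle around $0$. The matrix $H_y$ has finitely many nonzero entries. Write $\sigma_r(H)$ for the coefficient of $t^r$ in $\det(I+tH)$.

\begin{thm}\label{thm:hankel}
We have $\mathcal{Z}_y(c)=\sum_{r\ge0}(-c)^r\sigma_{2r}(H_y)$.
\end{thm}

The proof has three steps:
\begin{itemize}
\item writing $\mathcal{Z}_y$ as a Gaussian Grassmann integral,
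\item inverting the quadratic form of this integral,
\item summing along a dual path from side $1$ to $y$.
\end{itemize}

\subsection{The Grassmann integral}
To each vertex $v$ which is not a node attach two Grassmann variables $\psi(v)=(\psi_1(v),\psi_2(v))$. To each node $v$ on side $i$ attach one variable $\theta_v$, and put $\psi(v)=\theta_vp_i$, where
\[
p_1=(0,1),\qquad p_2=(1,0),\qquad p_3=(1,-1).
\]
If we set $\psi_3=-\psi_1-\psi_2$, this says that $\psi_i=0$ on side $i$. Order the nodes along the boundary, starting with side $1$ and ending with side $3$. Let $\delta(\psi)=\psi_1\psi_2$ and $S=\sum_{vv'}\delta(\psi(v)-\psi(v'))$, summed over the edges of $G$. We write $\langle\,\cdot\,\rangle$ for the normalized Berezin integral against $e^S$.

Choose a face $y^0$ of level $n-1$ with $y^0_1=0$ which is not at a corner. Choose a simple path in $T_n^*$ from $y^0$ to $y$. The \emph{zipper} is the set of edges of $G$ crossed by this path, all directed from one side of the path to the other.

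\begin{lemma}\label{lem:grassmann}
The form $S$ is non-degenerate. For one of the two ways of directing the zipper, $\mathcal{Z}_y(c)=\langle e^{cQ}\rangle$, where $Q=-\sum_{(v,v')}\psi_1(v)\psi_1(v')$ is summed over the zipper.
\end{lemma}

\begin{proof}
Let $M\psi=(\psi_1,\psi_2+c\psi_1)$. Then $S+cQ$ is obtained from $S$ by replacing the term of each zipper edge $(v,v')$ by $\delta(\psi(v)-M\psi(v'))$. Each edge term has square zero, so $e^{S+cQ}$ expands as a sum over sets of edges. Each edge term also acts as a delta function, identifying its two arguments.

A cycle produces a factor $\delta(\psi-M^k\psi)$, which vanishes because its argument has first coordinate $0$. So only forests contribute. A tree with $k$ nodes and $r$ other vertices has degree $2(r+k-1)$ in $2r+k$ variables, which forces $k=2$.

Consider a tree whose nodes $v<v'$ lie on sides $i\le j$. Integrating over its other vertices leaves
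\[
\delta\big(\psi(v)-M^{\epsilon}\psi(v')\big)=-\det(p_i,M^\epsilon p_j)\,\theta_v\theta_{v'},
\]
where $\epsilon$ is the signed number of zipper edges on the path from $v$ to $v'$. We have $-\det(p_i,p_j)=1$ for $i<j$. The matrix $M^\epsilon$ has no effect if $i=1$, and otherwise adds $-\epsilon c$ to this coefficient. When $i\ne1$, side $1$ always lies on the same hand of the path. So $\epsilon=0$ unless the path separates $y$ from side $1$, and we can direct the zipper so that $\epsilon=-1$ whenever it does.

These are the weights in the table. The pairing of the nodes is non-crossing, so reordering the $\theta_v$ produces no sign. At $c=0$ the integral is the number of groves, which is nonzero.
\end{proof}

\subsection{Inverting the quadratic form}

\begin{lemma}\label{lem:inverse}
There is an absolute constant $\kappa$ such that for all vertices $v,v'$ of $G$,
\[
\langle\psi_1(v)\psi_1(v')\rangle=\kappa\Res_{u=1}\Res_{w=1}\,E_v(u)E_{v'}(w)\,\frac{u-w}{u+w}\,\frac{dw}{w}\frac{du}{u}.
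\]
\end{lemma}

\begin{proof}
Let $V$ be the space of functions $f=(f_1,f_2,f_3)$ on $G$ with $f_1+f_2+f_3=0$ and $f_i=0$ on side $i$. Summing by parts, the bilinear form of $S$ on $V$ is a multiple of $\sum_v\det(\Delta f(v),g(v))$, where the determinant uses the first two coordinates. For $g(v)=p_i$ this determinant is $\pm\Delta f_i(v)$. Fix $v'$. Up to an absolute constant, $\langle\psi(\cdot)\psi_1(v')\rangle$ is therefore the unique $f\in V$ such that
\begin{equation}\label{system}
\Delta f_1=0,\qquad\Delta f_2=\mu\,\delta_{v'},\qquad\Delta f_3=-\mu\,\delta_{v'},
\end{equation}
where the equation for $f_i$ is imposed at the non-nodes and on side $i$, and $\mu$ is any fixed nonzero number. It is enough to find functions $f_i$ on the infinite triangular lattice of level $n$ which satisfy \eqref{system} there, vanish for $v_i\le0$, and have sum zero on $T_n$.

Put
\[
g(u)=\Res_{w=1}E_{v'}(w)\frac{u-w}{u+w}\frac{dw}{w},\qquad\phi_i(v)=\Res_{u=\alpha_i}E_v(u)g(u)\frac{du}u,\qquad R_p(x)=\Res_{u=p}E_x(u)\frac{du}u .
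\]
The function $g$ is rational with its only pole at $-1$, and $g(0)=-g(\infty)$. Enlarging the $w$-contour past $w=-u$ shows that $g(u)-2E_{-v'}(u)$ is holomorphic at $-1$. Each $\phi_i$ is harmonic and vanishes for $v_i\le0$.

Apply the residue theorem to $E_vg\,du/u$ for $v\in T_n$. The residues at $0$ and $\infty$ cancel, since $E_v(0)=1$ and $E_v(\infty)=(-1)^n=-1$. Hence
\begin{equation}\label{sumzero}
\phi_1(v)+\phi_2(v)+\phi_3(v)+2R_{-1}(v-v')=0 .
\end{equation}

It remains to split the last term. For $x=(x_1,x_2,x_3)\in\mathbb{Z}^3$ of level $0$, let $r_2(x)=r_3(x)=0$ if $x_1\ge0$, and otherwise
\[
r_2(x)=-R_{\alpha_2}(x)-R_{-\alpha_3}(x),\qquad r_3(x)=-R_{\alpha_3}(x)-R_{-\alpha_2}(x).
\]
The form $E_x\,du/u$ has a pole at $\alpha_i$ only if $x_i>0$, and at $-\alpha_i$ only if $x_i<0$. Its residues at $0$ and $\infty$ cancel. It follows that $r_2+r_3=R_{-1}$, and that $r_i$ vanishes for $x_i\le0$. It also follows that $R_{\alpha_2}+R_{-\alpha_3}$ vanishes on the row $x_1=0$. So $r_2$ is harmonic off that row, and on it
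\[
\Delta r_2(0,s,-s)=r_2(-1,s+1,-s)+r_2(-1,s,1-s).
\]
Now $r_2(-1,s,1-s)$ is zero for $s\le0$. For $s\ge1$ it equals $R_{-1}(-1,s,1-s)$, which is the residue at a simple pole. At $u=-1$ the last two factors in the definition of $E$ are nonzero and opposite, so this residue is $(-1)^{s-1}\mu_0$ for an absolute constant $\mu_0\ne0$. Thus $\Delta r_2=\mu_0\delta_0$, and $\Delta r_3=-\mu_0\delta_0$ because $R_{-1}$ is harmonic.

By \eqref{sumzero}, the functions $f_1=\phi_1$ and $f_i=\phi_i+2r_i(\cdot-v')$ for $i=2,3$ have all the required properties.
\end{proof}

\subsection{Summing along the zipper}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
Clearing denominators gives
\[
x_j(u)x_k(w)-x_k(u)x_j(w)=\frac{\alpha_k-\alpha_j}{\alpha_k+\alpha_j}\,\frac{u-w}{u+w}\,\big(x_j(u)x_k(u)x_j(w)x_k(w)-1\big).
\]
The first factor on the right is the same for the three cyclically ordered pairs $(j,k)$. So the sum over the zipper telescopes, and with an absolute constant $\kappa'$,
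\[
\sum_{(v,v')}\big(E_v(u)E_{v'}(w)-E_{v'}(u)E_v(w)\big)=\kappa'\,\frac{u-w}{u+w}\big(E_y(u)E_y(w)-E_{y^0}(u)E_{y^0}(w)\big).
\]
The last term has no pole at $u=1$ or $w=1$, so it will not contribute to any residue.

Expand $\langle Q^r\rangle/r!$ by Wick's formula and Lemma~\ref{lem:inverse}. Then sum over the zipper, and antisymmetrize in the $2r$ integration variables. For an absolute constant $\kappa''$, the coefficient of $c^r$ in $\mathcal{Z}_y(c)$ is
\[
\frac{(\kappa'')^r}{(2r)!}\Res_{u_1=1}\cdots\Res_{u_{2r}=1}\ \Pf\Big[\frac{u_p-u_q}{u_p+u_q}\Big]^2\prod_{p=1}^{2r}E_y(u_p)\frac{du_p}{u_p}.
\]
By Schur's identity, the Pfaffian is $\prod_{p<q}(u_p-u_q)/(u_p+u_q)$. Substitute $u_p=(1-\zeta_p)/(1+\zeta_p)$, so that $du_p/u_p=-2\,d\zeta_p/(1-\zeta_p^2)$. By Cauchy's identity,
\[
\prod_{p<q}\Big(\frac{\zeta_p-\zeta_q}{1-\zeta_p\zeta_q}\Big)^2\prod_p\frac1{1-\zeta_p^2}=\det\Big[\frac1{1-\zeta_p\zeta_q}\Big].
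\]
The Fredholm expansion of $\det(I+tH_y)$ now shows that the coefficient is $(4\kappa'')^r\sigma_{2r}(H_y)$.

To find the constant, take $n=3$ and $y=(2,0,0)$. Then $\mathcal{Z}_y(c)=1+c$. Also $E_y=\zeta^{-2}$, so $\sigma_2(H_y)=-1$. Hence $4\kappa''=-1$.
\end{proof}

\subsection{Consequences for the depth}
For an even site $y$, let
\[
D_1(y)=\mathcal{Z}_y'(0)=\tfrac12\big(\tr H_y^2-(\tr H_y)^2\big).
\]
Define $D_2$ and $D_3$ by permuting the coordinates cyclically.

\begin{cor}\label{cor:depth}
We have $D_1-D_2-D_3\le\frac12\EE\,d_1(y)\le D_1$. If $y_2=y_3$ and $D_1>D_2+D_3$, then
\[
\PP\big(d_1(y)\ge2\big)\ge\frac{(D_1-D_2-D_3)^2}{D_1^2+D_1}.
\]
\end{cor}

\begin{proof}
Let $X=d_1(y)/2$. Let $P_i$ be the number of paired forests which have exactly one path with both ends on the same side, this side being $i$ and this path cutting $y$ off from the other two sides. We divide $P_i$ by the number of groves. Then $D_1=\EE X+P_2+P_3$. The same formula for the other two sides gives $P_2\le D_3$ and $P_3\le D_2$, which proves the first claim.

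If $y_2=y_3$, then $y_1$ is even and
\[
E_y=\zeta^{-y_1}\Big(\frac{1+3\zeta^2}{3+\zeta^2}\Big)^{y_2}
\]
is a real and even function of $\zeta$. So $H_y$ is real symmetric, and it is conjugate to $-H_y$ by the matrix $\operatorname{diag}((-1)^p)$. Theorem~\ref{thm:hankel} becomes $\mathcal{Z}_y(c)=\prod(1+c\beta^2)$, where $\beta$ runs over the positive eigenvalues of $H_y$. Every paired forest contributes a polynomial with non-negative coefficients, so
\[
\EE X(X-1)\le\mathcal{Z}_y''(0)\le D_1^2 .
\]
Now use $\PP(X\ge1)\ge(\EE X)^2/\EE X^2$.
\end{proof}

From now on $n$ is a large integer of either parity, and we use the coordinate
\[
\xi(y)=-z(y)/\ell,\qquad\ell=(n/4)^{1/3}.
\]
Corner $1$ lies along the negative real axis. Side $1$ is seen from the center through the sector $\Sigma=\{|\arg\xi|\le\pi/3\}$, whose boundary rays point to corners $2$ and $3$. The next lemma is proved in Appendix~\ref{app}.

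\begin{lemma}\label{lem:airy}
Let
\[
D(\xi)=\operatorname{Re}\int_0^\infty t\Ai(\xi+t)^2dt+\frac12\Big(\operatorname{Im}\int_0^\infty\Ai(\xi+t)\,dt\Big)^2 .
\]
As $n\to\infty$, we have $D_i(y)-D(\omega^{1-i}\xi(y))\to0$, uniformly over even sites with $\big||y|-n\big|\le2\sqrt n$ and $\xi(y)$ in a compact set. Moreover, $D(\xi)\le C(1+|\xi|)^{-3/2}$ when $\operatorname{dist}(\xi,\Sigma)\le2/(1+|\xi|)$, and $D(-R)\ge R^{3/2}/C$ for $R\ge1$.
\end{lemma}

\section{The size of the fluctuations}\label{sec:scale}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for every $R\ge2$,
\begin{equation}\label{tight}
\limsup_{n\to\infty}\PP\big(|\xi(N_n)|>R\big)\le\frac{C}{\sqrt{\log R}} .
\end{equation}
For every $\xi_0\in\mathbb{C}$ there is a constant $C(\xi_0)$ such that for $0<t<1/4$,
\begin{equation}\label{noatom}
\limsup_{n\to\infty}\PP\big(|\xi(N_n)-\xi_0|<t\big)\le\frac{C(\xi_0)}{\log(1/t)} .
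\end{equation}
Thus $n^{-1/3}z(N_n)$ is tight, and none of its limit laws has an atom.
\end{thm}

The proof has three steps:
\begin{itemize}
\item finding a linear recurrence for the expected depth,
\item expressing the law of the nexus through harmonic measures,
\item using the recurrence to bound these harmonic measures.
\end{itemize}

\subsection{A recurrence for the expected depth}
Let $\bar d(y)=\EE\,d_1(y)$. In the notation \eqref{cube}, define
\[
\mathcal{L}f(y)=\sum_{i=1}^3\big(f(a_i)+f(b_i)\big)-3f(y)-3f(y').
\]
Suppose that $a_ja_k$ is the only edge of $F_{|y|+1}$ in the triangle $a_1a_2a_3$. Equivalently, $b_jb_k$ is the only edge of $F_{|y|+2}$ in $b_1b_2b_3$. Then we set
\[
t_0=\lambda(a_i),\quad t_1=\lambda(y)=\lambda(b_j)=\lambda(b_k),\quad t_2=\lambda(y')=\lambda(a_j)=\lambda(a_k),\quad t_3=\lambda(b_i).
\]
By (P1), this is a walk in $\mathcal{S}$. Let $A(y)$ be the event that there is exactly one edge and that these four labels are distinct. We regard $d_1$ also as a function on $\mathcal{S}$.

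\begin{lemma}\label{lem:wave}
For every site $y$,
\[
\mathcal{L}\bar d(y)=\EE\Big[\big(d_1(t_0)-d_1(t_1)-d_1(t_2)+d_1(t_3)\big);\,A(y)\Big].
\]
The quantity in parentheses is non-negative on $A(y)$.
\end{lemma}

\begin{proof}
Let $m=|y|+1$. We compute the expectation of $\mathcal{L}d_1(y)$ according to the number of edges of $F_m$ in $a_1a_2a_3$.

If there is no edge, then $y$ has the label of all three $b_i$. Given $F_m$, the site $y'$ takes the label of a uniformly chosen $a_i$. The contribution is zero.

If there are two edges, then $y'$ has the label of all three $a_i$. Given $F_{m+1}$, the site $y$ takes the label of a uniformly chosen $b_i$. The contribution is again zero.

If $a_ja_k$ is the only edge, then $\mathcal{L}d_1(y)=d_1(t_0)-d_1(t_1)-d_1(t_2)+d_1(t_3)$. This vanishes when $t_0=t_2$ and $t_1=t_3$. We cancel the two other degenerate cases by involutions on groves of order $m$.
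\begin{itemize}
\item Let $t_0=t_2$ and $t_1\ne t_3$. Delete $a_ja_k$. The vertex $a_i$ lies in the same piece as one endpoint, say $a_j$. Insert $a_ia_k$. The trees have the same vertex sets as before, so the result is a grove. In the dual forest, $yb_j$ has been replaced by $yb_i$. The dual piece containing $y$ has moved to a tree with a different label, so it contains no terminal. Hence $b_i$ and $b_j$ keep their labels, and $t_1$ and $t_3$ are exchanged.
\item Let $t_1=t_3$ and $t_0\ne t_2$. By (P2), deleting $a_ja_k$ leaves a piece with no boundary site, containing $a_k$, say. Insert $a_ia_k$. This gives a grove in which $t_0$ and $t_2$ are exchanged, and in which $t_1=t_3$ by (P2).
\end{itemize}
Each involution reverses the sign of $\mathcal{L}d_1(y)$, and the formula follows. On $A(y)$ the four labels form a geodesic in $\mathcal{S}$, and $d_1$ is convex along geodesics.
\end{proof}

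\subsection{Harmonic measures}
Let $m$ be even, so that the tripod lies in $F_m$. Discard the three isolated terminals $(m+1)\e_i$ of $T_m^*$. Each tree of $F_m^*$ then contains two terminals, and we call the path between them its \emph{trunk}. Let $\mathcal{T}$ be the collection of trunks. For a vertex $x$ of $T_m^*$, put
\[
h_i(x)=\PP\big(\lambda(x)\text{ lies in arm }i\,\big|\,\mathcal{T}\big).
\]
Since $x$ is odd, $\mathbf{h}=(h_1,h_2,h_3)$ takes values in the standard simplex.

Given $\mathcal{T}$, the rest of $F_m^*$ is a uniform spanning forest rooted on the trunks. We use two standard facts about such forests \cite{Wil96,Fom01}, after wiring the trunks of each arm to a single root. First, each $h_i$ is harmonic off the trunks. Second, for any three vertices,
\begin{equation}\label{fomin}
\det\big[h_q(x_p)\big]_{p,q=1}^3=\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,\PP\big(\lambda(x_p)\text{ lies in arm }\pi(p)\text{ for all }p\,\big|\,\mathcal{T}\big).
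\end{equation}

Each non-boundary vertex $v$ of $T_m$ is the center of a hexagon of $T_m^*$. Cut all these hexagons into four triangles in the same way, and extend $\mathbf{h}$ linearly over each triangle. Let $\Jac\mathbf{h}$ be the Jacobian of the extension. We give the simplex area $1$, and orient it as the three corners are oriented.

\begin{lemma}\label{lem:harmonic}
The following hold.
\begin{enumerate}
\item We have $\Jac\mathbf{h}\ge0$, and its integral over the hexagon of $v$ is $\PP(N_m=v\mid\mathcal{T})$.
\item If $x$ is not a terminal, then $\EE|\Delta h_1(x)|\le\mathcal{L}\bar d(y)$. Here $y=x$ if $|x|=m-1$, and $y=x-\one$ if $|x|=m+1$.
\item On a closed disc covered by the hexagons, $h_1$ attains its maximum and minimum on the boundary circle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tripod cuts $T_m$ into three regions, and the faces in each region have their labels in one arm. A hexagon therefore has vertices in all three arms exactly when its center is the nexus. In that case its vertices form three consecutive runs, in the cyclic order of the corners. Exactly one of its four triangles then has vertices in all three arms, and it has that same orientation. The integral of $\Jac\mathbf{h}$ over a triangle is the determinant in \eqref{fomin}, with the vertices listed in positive order. So it is the conditional probability that this triangle meets all three arms. Summing over the four triangles gives (1).

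(2) We have $\Delta h_1(x)=0$ unless $x$ lies on a trunk. If it does, let $x'$ be its third neighbor. Then $|\Delta h_1(x)|=|h_1(x')-h_1(x)|$ is the conditional probability that exactly one of $x,x'$ has its label in arm $1$.

Suppose that this happens. Then $x$ has exactly two edges in $F_m^*$, so the labels $t_0,\dots,t_3$ are defined at $y$. The sites $x$ and $x'$ account for the two odd labels, which are different. The two even labels are carried by sites on opposite sides of the trunk, so they are also different. Hence $A(y)$ occurs. The geodesic $t_0t_1t_2t_3$ passes through $0$ into arm $1$. So the values of $d_1$ along it are $0,0,0,1$ or $0,0,1,2$, read in one direction or the other. In each case the quantity in Lemma~\ref{lem:wave} equals $1$.

(3) From any point we can move to a vertex of its triangle without decreasing $h_1$. By harmonicity we can continue to a trunk without going below the starting value. We can then follow the trunk, on which $h_1$ is constant, out of the disc. The same argument applies to $-h_1$.
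\end{proof}

\subsection{Averaging over the order}
The operator $\mathcal{L}$ is a discrete wave operator. It becomes a Laplacian after averaging over a window of orders much longer than $\ell$. By \eqref{wald}, the nexus hardly moves if the window is much shorter than $\ell^2$. We use a window of length $\sqrt n$.

Fix a smooth $\rho\ge0$ supported in $[-1,1]$ with integral $1$, and put $\rho_n(m)=n^{-1/2}\rho((m-n)/\sqrt n)$. Let $\nu$ be a random even integer, independent of the shuffle, with $\PP(\nu=m)$ proportional to $\min\{\rho_n(m-1),\rho_n(m-2)\}$. Then $\PP(\nu=m)=2\rho_n(m)+O(1/n)$, and \eqref{wald} gives
\begin{equation}\label{transfer}
\EE|\xi(N_\nu)-\xi(N_n)|^2\to0 .
\end{equation}
From now on $\mathbf{h}$ is the function built from $F_\nu$, written in the coordinate $\xi$. We write $B(\xi_0,r)$ for a disc.

By Corollary~\ref{cor:depth} and (P1), for even $y$ and odd $x$,
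\begin{equation}\label{dbar}
\bar d(y)\le2D_1(y),\qquad\bar d(x)\le\PP\big(\lambda(x)\text{ lies in arm }1\big)+2D_1(x+\e_1).
\end{equation}
Each site of a given level occupies area $3\sqrt3/(2\ell^2)$. Consider the measures
\[
\frac{3\sqrt3}{2\ell^2}\sum_y\rho_n(|y|)\,\bar d(y)\,\delta_{\xi(y)} .
\]
By \eqref{dbar} and Lemma~\ref{lem:airy}, every sequence of values of $n$ has a subsequence along which they converge vaguely to a measure with a density $U$, where $0\le U\le1+2D$. All the constants below are independent of the subsequence. It therefore suffices to prove Theorem~\ref{thm:main} along such a subsequence, and we may pass to further subsequences. Let $U^*(\xi_0,r)$ be the essential supremum of $U$ on $B(\xi_0,r)$.

\begin{lemma}\label{lem:energy}
The function $U$ is subharmonic. For $\xi_0\in\mathbb{C}$ and $0<t<r$,
\begin{align}
\limsup\ \EE\int_{B(\xi_0,r)}\big(|\nabla h_1|^2+r^{-2}h_1\big)&\le CU^*(\xi_0,2r),\label{energy}\\
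\limsup\ \EE\Big(\osc_{B(\xi_0,t)}h_1\Big)^2&\le\frac{CU^*(\xi_0,2r)}{\log(r/t)},\label{osc}\\
\limsup\ \EE\Big(\max_{B(\xi_0,r)}h_1\Big)^2&\le CU^*(\xi_0,4r).\label{max}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth with compact support, and put $\tilde\chi(y)=\rho_n(|y|)\chi(\xi(y))$. The eight sites in $\mathcal{L}$ are symmetric about the center of their cube, and the coefficients sum to zero. The six sites $a_i,b_i$ project to the vertices of a regular hexagon around $z(y)=z(y')$. Since $\ell=o(\sqrt n)$, Taylor's formula gives
\[
\ell^2\mathcal{L}^*\tilde\chi=\tfrac32\,\rho_n\,\Delta\chi+o(n^{-1/2})
\]
for the adjoint operator, where $\Delta\chi$ is the Euclidean Laplacian. Summing by parts,
\begin{equation}\label{source}
\sum_y\tilde\chi(y)\,\mathcal{L}\bar d(y)\longrightarrow\frac1{\sqrt3}\int U\Delta\chi .
\end{equation}
The left side is non-negative by Lemma~\ref{lem:wave}, so $U$ is subharmonic.

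Now take $\chi=1$ on $B(\xi_0,5r/4)$, supported in $B(\xi_0,3r/2)$, with second derivatives bounded by $Cr^{-2}$. On $T_\nu^*$ we have
\[
\sum_{x'\sim x}\big(h_1(x')-h_1(x)\big)^2=\Delta(h_1^2)(x)-2h_1(x)\Delta h_1(x).
\]
Multiply by $\chi(\xi(x))$ and sum over $x$. As $0\le h_1\le1$, and the graph Laplacian of $\chi$ is $O(r^{-2}\ell^{-2})$, for large $n$ we obtain
\[
\int_{B(\xi_0,r)}\big(|\nabla h_1|^2+r^{-2}h_1\big)\le\frac{C}{r^2\ell^2}\sum_{\xi(x)\in B(\xi_0,7r/4)}h_1(x)+C\sum_x\chi(\xi(x))\,|\Delta h_1(x)| .
\]
Take expectations. For a fixed order, $\EE h_1(x)\le\bar d(x)$. So the first sum contributes at most $CU^*(\xi_0,2r)$ in the limit. By Lemma~\ref{lem:harmonic}(2) and the choice of $\nu$, the expectation of the second sum is at most a constant times the left side of \eqref{source}. This proves \eqref{energy}.

Let $\partial B_s$ be the circle of radius $s$ about $\xi_0$. By Lemma~\ref{lem:harmonic}(3), for $t<s<r$,
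\[
\Big(\osc_{B(\xi_0,t)}h_1\Big)^2\le\Big(\int_{\partial B_s}|\nabla h_1|\Big)^2\le2\pi s\int_{\partial B_s}|\nabla h_1|^2 .
\]
Dividing by $s$ and integrating over $s$ gives \eqref{osc}. Similarly, for $r<s<2r$,
\[
\max_{B(\xi_0,r)}h_1\le\frac1{2\pi s}\int_{\partial B_s}h_1+\int_{\partial B_s}|\nabla h_1| .
\]
Squaring, averaging over $s$, and using \eqref{energy} with radius $2r$ gives \eqref{max}.
\end{proof}

By \eqref{osc}, the functions $\EE h_1$ are asymptotically equicontinuous on compact sets. Passing to a further subsequence, they converge locally uniformly to a continuous function $\bar h$.

\begin{lemma}\label{lem:sector}
We have $\bar h(Re^{\pm\ii\pi/3})\le C(1+R)^{-3/2}$ for $R\ge0$, and $U(\xi)\le C(1+|\xi|)^{-1}$ on $\Sigma$.
\end{lemma}

\begin{proof}
We may assume that $R$ is large. The point $Re^{\pm\ii\pi/3}$ lies on the axis through corner $j$, where $j$ is $2$ or $3$. At each even level $m$ of the window, choose a site $y$ on this axis with $\xi(y)\to Re^{\pm\ii\pi/3}$. By Lemma~\ref{lem:airy}, in the limit $D_j(y)\ge R^{3/2}/C$, while the other two $D_i(y)$ are at most $CR^{-3/2}$.

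Apply Corollary~\ref{cor:depth} with the coordinates permuted. In the limit, $d_j(y)\ge2$ with probability at least $1-CR^{-3/2}$. On this event the neighbor $y+\e_1$ has its label in arm $j$, by (P1), and so not in arm $1$. Together with \eqref{osc}, this gives the bound on $\bar h$.

By \eqref{dbar}, $U\le C(\bar h+D)$ almost everywhere. The right side is continuous, so the upper semicontinuous version of $U$ satisfies this bound everywhere. Hence $U$ is bounded on $\Sigma$, and is at most $C(1+|\xi|)^{-3/2}$ on $\partial\Sigma$. The function $\operatorname{Re}(1+\xi)^{-1}$ is harmonic on $\Sigma$ and is comparable to $(1+|\xi|)^{-1}$ there. The maximum principle for bounded subharmonic functions on a sector completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{transfer}, we may work with $N_\nu$ in place of $N_n$.

\begin{proof}[Proof of \eqref{tight}]
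We may assume that $R$ is large. Let $\Theta$ be the equilateral triangle with vertices $-R$ and $p_\pm=Re^{\pm\ii\pi/3}$. Let $I_i$ be its side opposite the direction of corner $i$, so that $I_1=[p_-,p_+]$.

On $B(p_\pm,1/R)$ we have $U\le1+2D\le C$, by Lemma~\ref{lem:airy}. Use \eqref{osc} with $r=1/(2R)$ and $t=R^{-2}$, together with the bound on $\bar h(p_\pm)$. This gives
\[
\limsup\ \EE\max_{B(p_\pm,R^{-2})}h_1\le\frac C{\sqrt{\log R}} .
\]
The rest of $I_1$ can be covered by $O(\log R)$ discs whose fourfold enlargements lie in $\Sigma\cap\{|\xi|\ge R/4\}$. By \eqref{max} and Lemma~\ref{lem:sector}, the expected maximum of $h_1$ on each disc is at most $CR^{-1/2}$ in the limit. The model is invariant under rotation by $2\pi/3$. Hence the random variable $\varepsilon=\max_i\max_{I_i}h_i$ satisfies
\[
\limsup\ \EE\,\varepsilon\le\frac{C}{\sqrt{\log R}} .
\]

Let $q$ be a point of the simplex with all three coordinates greater than $\varepsilon$. Consider the affine map from $\Theta$ onto the simplex which sends $I_i$ to the side where coordinate $i$ vanishes. On $\partial\Theta$, the linear homotopy between $\mathbf{h}$ and this map avoids $q$, since coordinate $i$ stays at most $\varepsilon$ on $I_i$. Therefore $q\in\mathbf{h}(\Theta)$. The set of such $q$ has area at least $1-6\varepsilon$, and so
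\[
\int_\Theta\Jac\mathbf{h}\ge1-6\varepsilon .
\]
By Lemma~\ref{lem:harmonic}(1), the hexagon of the nexus meets $\Theta$ with probability at least $1-6\,\EE\varepsilon$. Since $\Theta\subset\{|\xi|\le R\}$, this proves \eqref{tight}.
\end{proof}

\begin{proof}[Proof of \eqref{noatom}]
Let $2t<s<1$ and let $n$ be large. By Lemma~\ref{lem:harmonic}(1) and Stokes' theorem,
\[
\PP\big(|\xi(N_\nu)-\xi_0|<\tfrac32t\,\big|\,\nu,\mathcal{T}\big)\le\int_{B(\xi_0,s)}\Jac\mathbf{h}\le C\Big(\int_{\partial B_s}|\nabla\mathbf{h}|\Big)^2\le Cs\int_{\partial B_s}|\nabla\mathbf{h}|^2 .
\]
Divide by $s$, integrate over $s$, and take expectations. This gives
\[
\PP\big(|\xi(N_\nu)-\xi_0|<\tfrac32t\big)\le\frac{C}{\log(1/(2t))}\ \EE\int_{B(\xi_0,1)}|\nabla\mathbf{h}|^2 .
\]
By \eqref{energy}, rotational symmetry and the bound $U\le1+2D$, the last expectation is bounded in the limit by a constant depending only on $\xi_0$.
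\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:airy}}\label{app}

A cyclic permutation of the coordinates rotates $\xi$, so it suffices to treat $D_1$. In the variable $u$, we have $\zeta=1/x_1(u)$ and $d\zeta/\zeta=-2\,du/(1-u^2)$. The coefficient $\gamma_k$ is the integral of $E_{y-k\e_1}(u)\,d\zeta/(2\pi\ii\zeta)$ around $u=1$. We take as contour the boundary of
\[
\{u:\ |\arg u|\le\pi/3,\ \ell^{-1}\le|u|\le\ell\},
\]
which encloses no other pole.

Write $y=M\one+y''$ with $M=\min_iy_i$. Then $y''$ has non-negative coordinates and $|y''|\le C\ell$, where constants may now depend on the compact set. Let $\tau=\min(|u|,1/|u|)$. On the contour we have $|x_i|\le e^{C\tau}$ and $|\zeta|\le e^{-\tau/C}$. Also $x_1x_2x_3=(1+u^3)/(1-u^3)$ has modulus at most $e^{-2\tau^3}$ on the two rays, and at most $e^{C/n}$ on the two arcs. Hence, for $k\ge1$,
\begin{equation}\label{dominate}
|E_{y-k\e_1}(u)|\le C\exp\big(-n\tau^3/C+C\ell\tau-k\tau/C\big).
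\end{equation}
Since $\tau\ge1/\ell$ on the contour, this gives $|\gamma_k|\le C\ell^{-1}e^{-k/(C\ell)}$.

For $|u|\le1$, put $2u=s/\ell$. By \eqref{expand}, for bounded $s$ and $k/\ell$,
\[
E_{y-k\e_1}(u)=\exp\big(s^3/3-s\,(\xi(y)+k/\ell)+o(1)\big).
\]
By \eqref{dominate} and dominated convergence, this half of the contour contributes $\ell^{-1}\big(\Ai(\xi(y)+k/\ell)+o(1)\big)$.

The map $u\mapsto1/u$ sends $\zeta$ to $-\zeta$ and $x_i$ to $-(\bar\alpha_i+u)/(\bar\alpha_i-u)$. As $|y|$ is even, the other half gives the same expression with $\xi$ conjugated and with a factor $(-1)^k$. Thus
\[
\ell\,\gamma_k=\Ai(\xi+k/\ell)+(-1)^k\Ai(\bar\xi+k/\ell)+o(1),\qquad\xi=\xi(y).
\]
Now $\tr H_y^2=\sum_kk\gamma_k^2$ and $\tr H_y=\sum_{k\text{ odd}}\gamma_k$. These are Riemann sums, dominated by the bound on $\gamma_k$, and the alternating cross terms in the first sum tend to zero. So
\[
\tr H_y^2=2\operatorname{Re}\int_0^\infty t\Ai(\xi+t)^2dt+o(1),\qquad\tr H_y=\ii\operatorname{Im}\int_0^\infty\Ai(\xi+t)\,dt+o(1),
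\]
which proves the convergence.

The bounds on $D$ follow from the classical asymptotics of the Airy function. For large $\xi$ within distance $2/(1+|\xi|)$ of $\Sigma$, and for $t\ge0$, we have $\operatorname{Re}(\xi+t)^{3/2}\ge t|\xi|^{1/2}/C-C$. Therefore
\[
|\Ai(\xi+t)|\le C|\xi|^{-1/4}e^{-t|\xi|^{1/2}/C},
\]
and both terms of $D(\xi)$ are $O(|\xi|^{-3/2})$. On the negative axis,
\[
D(-R)=\int_0^\infty t\Ai(t-R)^2dt\sim\frac2{3\pi}R^{3/2},
\]
and this integral is positive for all $R$. \qed

\end{document}
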